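\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{maintheo}[lem]{Main Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\newtheorem{fait}[lem]{Fact}
\newtheorem{conj}[lem]{Conjecture}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\newcommand{\PSL}{{\rm PSL}}

\begin{document}

\title{Bad groups beyond the ratio three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple bad group of Morley rank $n$ whose Borel subgroups are abelian of rank $k$
satisfies $n>(3+c)k$ for an absolute constant $c>0$.
So the ratio 3, which is that of $\PSL_2(K)$ and of the groups eliminated by Fr\'econ,
cannot even be approached by such groups.
\end{abstract}
\maketitle

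\section{Introduction}

The {\em Morley rank} is a dimension that model theory attaches to definable sets.
Over an algebraically closed field it agrees with the Zariski dimension,
so algebraic groups are groups of finite Morley rank.
Cherlin \cite{Che} and Zilber \cite{Zil} asked whether simple groups offer any other example.

\begin{conj}[Algebraicity Conjecture]
Every infinite simple group of finite Morley rank is an algebraic group
over an algebraically closed field.
\end{conj}

This holds when the group has an infinite elementary abelian 2-subgroup \cite{ABC}.
It is open in general; see \cite{Tent} for a recent account.
The oldest obstacle is the possible existence of bad groups.
Following Corredor \cite{Cor} and Borovik and Poizat \cite{BP},
we call {\em simple bad group} an infinite simple group of finite Morley rank
whose proper connected definable subgroups are all nilpotent.
The maximal ones among these are its {\em Borel subgroups}.
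A non-algebraic simple group of rank 3, 4 or 5 has to be bad \cite{Che,Wis,DW}.

It has long been known that the rank of a simple bad group exceeds
twice the rank of a Borel subgroup. The first case left open by this inequality
was settled in 2016.

\begin{fait}\
\begin{itemize}
\item {\em (Fr\'econ, \cite{Fre})} No simple bad group has Morley rank $3$.
\item {\em (Poizat and Wagner, \cite{PW,Wag})} No simple bad group of Morley rank $2k+1$
has an abelian Borel subgroup of rank $k$.
\end{itemize}
\end{fait}

Thus the published lower bound for the rank $n$ is $2k+2$.
One cannot hope to go past $3k$ by counting alone, because $\PSL_2(K)$
has $n=3k$ and has generically the same geometry as a bad group.
Fr\'econ's proof depends on an exact coincidence of ranks, which produces a plane,
and this coincidence is lost as soon as $n>3k$.
We show that an approximate coincidence is enough.

\begin{maintheo}
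Let $G$ be a simple bad group of Morley rank $n$, whose Borel subgroups
are abelian of Morley rank $k$. Then
$$n>3k+\frac{k}{20000}.$$
\end{maintheo}

In particular, for each integer $d$, the rank $n=3k+d$ is impossible
for all but finitely many $k$. We have not tried to optimize the constant.
The theorem falls short of eliminating bad groups:
for $k=1$ it gives only Fr\'econ's result, and rank 4 remains open.

\medskip

The proof is organized as follows.
In \S\ref{seccom} we show that the equation $[x,y]=[x',y']$ defines in $G^4$
a set of the expected rank $3n$ (Theorem \ref{thsurf}).
It follows that a generic element is a commutator, and that
$\mathcal C^{-1}\mathcal C$ is generic for every nontrivial conjugacy class $\mathcal C$.

In \S\ref{secapp} we deduce a rigidity statement: a subset of $G\times G$ that behaves
approximately like the graph of an automorphism comes from a
definable automorphism (Proposition \ref{proaut}).

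In \S\ref{secline} we consider, as Fr\'econ does, the elements $x$ such that
$[x,y]=g$ for some $y$, and the lines that they contain.
If $e=n-3k$, then this set is preserved by the reflections in its own points,
up to an error of order $e$.

In \S\ref{secfin} we assume that $e$ is small compared with $k$.
We show that products of two reflections form an approximate graph.
The resulting automorphism yields an involutive one, and this is the final contradiction.

\medskip

Several ideas are borrowed.
The set and the lines of \S\ref{secline}, and the goal of an involutive automorphism,
are Fr\'econ's \cite{Fre}. The use of reflections comes from Poizat and Wagner \cite{Poi,PW}.
Lemma \ref{lembsg} transcribes into ranks the entropic Balog--Szemer\'edi--Gowers lemma
\cite{Tao10,GGMT} and an argument of Tao on product sets \cite{Tao08}.
Theorem \ref{thsurf} is the analogue of an estimate obtained by character theory
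for finite simple groups \cite{GS}, and multiplying a variable
by an element of a centralizer is Goldman's twist \cite{Gol}.

\section{Background material}

We refer to \cite{BN} and \cite{PoiS} for groups of finite Morley rank.

\subsection{Ranks of tuples}

We work in a sufficiently saturated and homogeneous model, with imaginaries.
We write $\rk(a/A)$ for the Morley rank of the type of a finite tuple $a$ over a set $A$.
This rank is additive:
$$\rk(a,b/A)=\rk(a/A,b)+\rk(b/A).$$
Types over algebraically closed sets are stationary.
The rank of an $A$-invariant set is the maximum of $\rk(a/A)$ over its elements.
We measure dependence by
$$I(a;b)=\rk(a)-\rk(a/b).$$
The next properties follow from additivity, and they hold over any parameters.

\begin{fait}\label{info}\
\begin{enumerate}
\item $I(a;b)=I(b;a)\geq 0$, and this number does not increase if $a$ is replaced
by a tuple algebraic over $a$.
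\item $\rk(a/b,c)\geq \rk(a/b)-I(a,b;c)$, and $I(a;b,c)\leq I(a;b)+I(a,b;c)$.
\item If $a$ and $b$ are independent over $c$, then $I(a;b)\leq I(a;c)$ and
$I(a,b;c)\leq I(a;c)+I(b;c)$.
\item If $w$ is definable over $a$ and also over $b$, then $\rk(w)\leq I(a;b)$.
\end{enumerate}
\end{fait}

\subsection{Copies}

A {\em copy of $a$ over $c$} is a realization $a'$ of $\tp(a/\acl(c))$
that is independent from $a$ over $c$.
We have $a'=a$ if and only if $a\in\acl(c)$.

\begin{lem}\label{lemcopy}
Let $c$ be algebraic over $a$.
\begin{enumerate}
\item If $a'$ is a copy of $a$ over $c$, then $\rk(a,a')=2\rk(a)-\rk(c)$.
\item If $a'$ is a copy of $a$ over $(b,c)$, then $I(a,a';b)\leq 2I(a;b)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first point is additivity. For the second, let $I_c$ denote $I$ computed over $c$.
Then $I(a;b)=I(c;b)+I_c(a;b)$, and Fact \ref{info} (3) gives
$$I(a,a';b)=I(c;b)+I_c(a,a';b)\leq I(c;b)+2I_c(a;b).\qedhere$$
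\end{proof}

\subsection{Bad groups}

\begin{fait}\label{bad}
Let $G$ be a simple bad group.
\begin{enumerate}
\item {\em \cite[Theorem 13.3]{BN}} The Borel subgroups of $G$ are conjugate and
self-normalizing, they cover $G$, and two distinct ones intersect trivially.
The group $G$ has no involution.
\item {\em (Delahan and Nesin, \cite[Proposition 13.4]{BN})}
The group $G$ has no definable automorphism of order $2$.
\end{enumerate}
\end{fait}

From now on, $G$ is a simple bad group of rank $n$, and $B$ is an abelian
Borel subgroup of rank $k\geq 1$, whose parameters we name.
These hypotheses pass to elementary extensions.
We write $C(x)$ for the centralizer of $x$, and we put
$x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

We use the following consequences of Fact \ref{bad} (1) without further mention.
For $x\neq 1$, the group $C(x)$ is the Borel subgroup containing $x$.
The conjugacy class of $x$ has rank $n-k$, and it meets each Borel subgroup
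in exactly one element. The set of Borel subgroups has rank $n-k$.
Every proper definable subgroup has rank at most $k$.

\section{Commutators}\label{seccom}

For $m\geq 1$, we set
$$R_m=\{(x_1,y_1,\ldots,x_m,y_m)\in G^{2m}~|~[x_1,y_1]\cdots[x_m,y_m]=1\}$$
and $d_m=\rk R_m-(2m-1)n$.
Since $[x,y]^{-1}=[y,x]$, the solutions of $[x,y]=[x',y']$ form a set
in definable bijection with $R_2$.

\begin{lem}\label{lemlarge}
We have $d_m\leq 0$ for all sufficiently large $m$.
\end{lem}

\begin{proof}
Let $p_j$ be the type of a product of $j$ commutators of independent generic pairs.
It is stationary and invariant under conjugation, and $p_1$ is not algebraic.
We choose $j$ such that $p_j$ has maximal rank.
Let $a,a'\models p_1$ and $b\models p_j$ be independent.
By maximality, $ab$ is independent from $a$, so $(a,ab)$ and $(a',ab)$ have the same type.
Hence $a'^{-1}ab\models p_j$, and $a'^{-1}a$ is a nontrivial element of the stabilizer of $p_j$.
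This stabilizer is normal, so it is $G$, and $p_j$ is generic.

Let $m\geq jn$, and suppose that a point of $R_m$ has rank greater than $2mn-n$.
We divide its first $jn$ pairs into $n$ consecutive blocks of $j$ pairs.
By additivity, one block is generic over the previous ones.
The product of the commutators up to the end of this block is then generic in $G$.
It is definable over the pairs which enter into it, and also over the remaining pairs.
By Fact \ref{info} (4), the point has rank at most $2mn-n$, a contradiction.
\end{proof}

\begin{lem}\label{lemconv}
For $m\geq 2$, we have $d_{2m-2}\geq 2d_m-d_2$.
\end{lem}

\begin{proof}
We write a generic point of $R_m$ as $(a,b)$, where $a=(x_1,y_1)$, and we put $w=[x_1,y_1]$.
Then $a$ and a copy of $a$ over $w$ give a point of $R_2$.
Similarly $b$ and a copy of $b$ over $w$ give a point of $R_{2m-2}$. Therefore
$$\rk R_2+\rk R_{2m-2}\geq 2\bigl(\rk(w)+\rk(a/w)+\rk(b/w)\bigr)\geq 2\rk R_m.\qedhere$$
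\end{proof}

The next lemma is where the commutativity of $B$ matters most.

\begin{lem}\label{lem23}
We have $d_3\geq d_2$.
\end{lem}

\begin{proof}
We first note the following. Let $w$ be a word, and consider the points of $R_m$
at which $w$ takes a value in $B\setminus\{1\}$. They form a set of rank at most
$\rk R_m-(n-k)$, because its conjugates under distinct cosets of $B$ are disjoint.

Let $(u,t,x,y)$ be a solution of $[u,t]=[x,y]$ of rank $3n+d_2$.
Let $b$ and $c$ be independent generic elements of $B$ over it. We put
$$s=tb^{-1},\qquad g=u^{-1}c^{-1},\qquad h=cu^s.$$
Then $gh=[u,s]$. Since $b$ and $c$ commute, we also have $gh^b=[u,t]=[x,y]$.
The tuple $(g,h,c,s,b,x,y)$ is interdefinable with $(u,t,x,y,b,c)$,
so its rank is $3n+d_2+2k$.
Let $(c',s')$ be a copy of $(c,s)$ over $(g,h)$,
and let $(b',x',y')$ be a copy of $(b,x,y)$ over $(g,h)$. We set
$$r_1=\rk(g,h,c,s,c',s'),\qquad r_2=\rk(g,h,b,x,y,b',x',y').$$
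As in the previous proof,
\begin{equation}\label{eqcs}
r_1+r_2\geq 2(3n+d_2+2k).
\end{equation}

We bound $r_1$. Let $u'=c'^{-1}g^{-1}$, so that $[u',s']=gh=[u,s]$.
The tuple $(g,h,c,s,c',s')$ is definable over $(u,s,u',s',c)$.
If $c\neq c'$, then $u'u^{-1}=c'^{-1}c$ lies in $B\setminus\{1\}$, so
$$r_1\leq (3n+d_2)-(n-k)+k=2n+2k+d_2.$$
If $c=c'$, then $u=u'$ and $u^s=u^{s'}$, so $r_1\leq (2n+k)+k$.
Now $d_2\geq 0$, as one sees by copying a generic pair over its commutator.
So $r_1\leq 2n+2k+d_2$ in both cases, and \eqref{eqcs} gives
$$r_2\geq 4n+2k+d_2.$$

If $b=b'$, then $[x,y]=[x',y']$, and $g$ is definable over $(x,y,h,b)$.
This would give $r_2\leq (3n+d_2)+n+k$, which is too small. Hence $b\neq b'$. We have
$$[x,y]^{-1}[x',y']=(h^b)^{-1}h^{b'}=[h^b,b^{-1}b'],$$
so $(y,x,x',y',b^{-1}b',h^b)$ is a point of $R_3$ with a coordinate in $B\setminus\{1\}$.
Together with $b$, it determines $(g,h,b,x,y,b',x',y')$. Thus
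$$r_2\leq (5n+d_3)-(n-k)+k=4n+2k+d_3,$$
and $d_3\geq d_2$.
\end{proof}

\begin{theo}\label{thsurf}
The set $R_2$ has Morley rank $3n$. For all $x,y\in G$ and every set $A$,
$$\rk([x,y]/A)\geq 2\rk(x,y/A)-3n.$$
In particular, the commutator of a generic pair is generic.
\end{theo}

\begin{proof}
By Lemmas \ref{lem23} and \ref{lemconv}, we have $d_m\geq d_2$ for $m=3,4,6,10,18,\ldots$
So $d_2\leq 0$ by Lemma \ref{lemlarge}, and $d_2=0$.
The inequality follows by copying $(x,y)$ over $A$ and $[x,y]$.
\end{proof}

\begin{cor}\label{corclass}
Let $a_0\neq 1$ be an element of $G$ lying in $A$, and let $a,a'$ be conjugates of $a_0$.
If $\rk(a,a'/A)\geq 2(n-k)-\delta$, then $\rk(a^{-1}a'/A)\geq n-4\delta$.
\end{cor}

\begin{proof}
We work over $A$. Let $b$ be generic over $(a,a')$ in the coset $\{b~|~a^b=a'\}$.
Then $b\neq 1$ and $\rk(a,b)\geq 2n-k-\delta$.
Let $c$ be generic in $C(b)$ over $(a,b)$, and let $h=ca$.
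We have $[h,b]=[a,b]=a^{-1}a'$.

Let $f=\rk(a/h,b)$. If $f>0$, a copy $a^*$ of $a$ over $(h,b)$ is distinct from $a$,
and $b$ centralizes $a^*a^{-1}$. Hence
$$\rk(a,b)+f\leq\rk(a,a^*,b)\leq 2(n-k)+k.$$
So $f\leq\delta$ in any case, and $\rk(h,b)=\rk(a,b)+k-f\geq 2n-2\delta$.
We conclude by Theorem \ref{thsurf}.
\end{proof}

\begin{lem}\label{lemcoset}
Suppose that $t\in G$ satisfies $\rk(t/A)\geq n-k$, and let $\beta$ be a Borel subgroup
that is generic over $(A,t)$. Then $\rk(\beta t/A,\beta)=n-k$.
\end{lem}

\begin{proof}
We work over $A$. Let $f=\rk(t/\beta,\beta t)$, so that $\rk(\beta t/\beta)=\rk(t)-f$.
We may assume $f>0$. If $t'$ is a copy of $t$ over $(\beta,\beta t)$,
then $\beta=C(t't^{-1})$. Hence $\rk(t)+(n-k)+f=\rk(t,t')\leq 2\rk(t)$,
and $\rk(t)-f\geq n-k$.
\end{proof}

\begin{cor}\label{coreight}
Let $A$ be algebraically closed, and let $T=T^{-1}$ be an $A$-invariant subset of $G$
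of rank greater than $n-k$. Then the product set $T^8$ contains
every element of $G$ that is generic over $A$.
\end{cor}

\begin{proof}
We work over $A$. Let $t\in T$ have rank greater than $n-k$,
and let $\beta$ be a generic Borel subgroup over $t$.
A copy $t'$ of $t$ over $(\beta,\beta t)$ is distinct from $t$,
so $a=t't^{-1}$ is a nontrivial element of $\beta\cap T^2$.
Let $t_1,t_2$ realize $\tp(t)$, with $t_1,t_2,a$ independent.
Over $a$, the element $a^{t_i}$ is interdefinable with $\beta t_i$.
So $\rk(a^{t_1},a^{t_2}/a)=2(n-k)$ by Lemma \ref{lemcoset}.
By Corollary \ref{corclass}, the element $(a^{t_1})^{-1}a^{t_2}$ of $T^8$ is generic.
As $G$ is connected, it has only one generic type.
\end{proof}

\begin{lem}\label{lemdir}
Let $y,g\in G$ be such that $y\neq 1$, $\rk(y,g)=2n-k$, and $yg$ is conjugate to $y$.
Then $\rk(y/g,C(y))\leq k/2$.
\end{lem}

\begin{proof}
Let $f=\rk(y/g,C(y))$, and assume $f>0$.
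Let $y'\neq y$ be a copy of $y$ over $(g,C(y))$.
Then $\rk(y,y',g)=2n-k+f$ and $\rk(y,y')\leq n+k$.
We put $a=yg$ and $a'=y'g$.
Since $y$ is the only conjugate of $a$ in $C(a'a^{-1})$,
the triple $(y,y',g)$ is definable over $(a,a')$.

Let $\bar g$ be a copy of $g$ over $(y,y')$.
Then $y\bar g$ is conjugate to $a$, and $y'\bar g$ is conjugate to $a'$.
We choose $t$ and $t'$, independent and generic over all these elements,
subject to $a^t=y\bar g$ and $a'^{t'}=y'\bar g$.
Then $[a,t]=g^{-1}\bar g=[a',t']$, and Theorem \ref{thsurf} gives
$$3n\geq\rk(a,t,a',t')\geq 2(2n-k+f)-(n+k)+2k=3n-k+2f.\qedhere$$
\end{proof}

\section{Approximate automorphisms}\label{secapp}

In this section, $\delta\geq 0$ is a real number,
and $\gamma,\gamma'$ are elements of $G\times G$ such that
\begin{equation}\label{eqapp}
\rk(\gamma)\leq n,\quad \rk(\gamma')\leq n,\quad
\rk(\gamma,\gamma')\geq 2n-\delta,\quad \rk(\gamma'\gamma)\leq n+\delta.
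\end{equation}

\begin{lem}\label{lembsg}
There are an algebraically closed set $A$, an $A$-invariant subset $S=S^{-1}$
of $G\times G$ containing $1$, and $\alpha\in G\times G$, such that:
\begin{enumerate}
\item $\rk S^j\leq n+(15j+10)\delta$ for each $j\geq 1$;
\item $\alpha^{-1}\gamma\in S$ and $\rk(\gamma/A,\alpha)\geq n-7\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A=\acl(\gamma'\gamma)$, let $p=\tp(\gamma/A)$, and let $\rho$ be the rank of $p$.
We have $n-2\delta\leq\rho\leq n$.
Let $(\bar\gamma,\bar\gamma')$ be a copy of $(\gamma,\gamma')$ over $A$.
Then $\gamma\bar\gamma^{-1}=\gamma'^{-1}\bar\gamma'$.
By Fact \ref{info} (4) and Lemma \ref{lemcopy} (1),
$$\rk(\gamma\bar\gamma^{-1})\leq I(\gamma,\bar\gamma;\gamma',\bar\gamma')
\leq 4n-\bigl(2(2n-\delta)-(n+\delta)\bigr)=n+3\delta.$$
From now on we work over $A$, and we put $\eta=5\delta$.
By stationarity, $\rk(aa'^{-1})\leq\rho+\eta$ for all independent realizations $a,a'$ of $p$.

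Let $a,a'$ be arbitrary realizations of $p$, and let $a''\models p$ be independent from them.
The pair $(aa''^{-1},a''a'^{-1})$ has rank at most $2(\rho+\eta)$,
and it has rank $\rho$ over $(a,a')$. By Fact \ref{info} (4),
\begin{equation}\label{eqdiff}
\rk(aa'^{-1})\leq\rho+2\eta.
\end{equation}

Let $S$ be the set of all $s\in G\times G$ having a {\em witness}, that is,
an element $a\models p$ such that $as\models p$ and $\rk(a/s)\geq\rho-\eta$.
This set is invariant and symmetric, and it contains 1.

Let $s_1,\ldots,s_j\in S$ and $w=s_1\cdots s_j$.
We choose witnesses $a_i$ such that $a_i$ is independent from
$(s_1,\ldots,s_j,a_1,\ldots,a_{i-1})$ over $s_i$.
We put $a_i'=a_is_i$, and we let $a\models p$ be independent from all these elements. Then
$$awa^{-1}=(aa_1^{-1})(a_1'a_2^{-1})\cdots(a_{j-1}'a_j^{-1})(a_j'a^{-1}).$$
By \eqref{eqdiff}, the tuple of these $j+1$ factors has rank at most $(j+1)(\rho+2\eta)$.
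Over $(a,s_1,\ldots,s_j)$ it determines $a_1,\ldots,a_j$,
so it has rank at least $j(\rho-\eta)$ there.
Fact \ref{info} (4), applied over $a$, gives $\rk(w)\leq\rho+(3j+2)\eta$. This proves (1).

For (2), let $a_1=\gamma$, let $a_2\models p$ be independent from $a_1$,
and let $(a_3,a_4)$ be a copy of $(a_1,a_2)$ over $a_1a_2^{-1}$.
The quadruple $(a_1,a_2,a_3,a_4)$ has rank at least $3\rho-\eta$,
and any three of its entries determine the fourth.
So each entry has rank at least $\rho-\eta$ over any two others.
In particular $a_3$ is a witness for $s=a_3^{-1}a_1=a_4^{-1}a_2$,
and $\rk(a_1/a_3)\geq\rho-\eta\geq n-7\delta$. We take $\alpha=a_3$.
\end{proof}

\begin{prop}\label{proaut}
Assume \eqref{eqapp} with $1600\,\delta<n$. Write $\gamma=(u,v)$, and assume that
$u$ and $v$ both have rank greater than $n-k+7\delta$.
Then there are a set $A'$ with $I(\gamma;A')\leq 7\delta$,
and an automorphism $\mu$ of $G$ and an element $a\in G$, both definable over $A'$,
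such that $v=a\mu(u)$.
\end{prop}

\begin{proof}
Let $A$, $S$ and $\alpha$ be given by Lemma \ref{lembsg}, and let $A'=A\cup\{\alpha\}$.
Then $I(\gamma;A')\leq 7\delta$.
So both coordinates of $\alpha^{-1}\gamma\in S$ have rank greater than $n-k$ over $A$.
We work over $A$.
By Corollary \ref{coreight}, each of the two projections of $S^8$
contains all the generic elements of $G$.

We claim that $S^{33}$ contains no element $(1,h)$ with $h\neq 1$.
Suppose that it does. We choose $s_1,s_2\in S^8$ whose second coordinates $v_1,v_2$
are independent and generic over $h$.
Then $(1,h^{v_i})=s_i^{-1}(1,h)s_i$ lies in $S^{49}$.
By Corollary \ref{corclass}, the set $S^{98}$ contains $(1,w)$ for a generic $w$,
hence for every generic $w$.
We choose $s_3\in S^8$ with generic first coordinate, and $w$ generic over $s_3$.
Then $(1,w)s_3\in S^{106}$ has rank $2n$.
But $\rk S^{106}\leq n+1600\,\delta<2n$. This proves the claim.

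Every element of $G$ is a product of two generic elements,
so the first projection of $S^{16}$ is $G$.
Thus each $w\in S^{17}$ has the same first coordinate as some $w'\in S^{16}$,
and the claim gives $w=w'$.
Hence $S^{16}$ is a subgroup of $G\times G$.
By the claim again, it is the graph of an endomorphism $\mu$ of $G$.

Since $\mu$ is invariant, it agrees with a definable function $f$ on generic elements.
We have $\mu(x)=y$ if and only if $f(xt)=yf(t)$ for generic $t$, so $\mu$ is definable.
It is nontrivial, so it is injective by simplicity, and surjective by connectedness.
Finally, write $\alpha=(\alpha_1,\alpha_2)$.
Since $\alpha^{-1}\gamma\in S$, we have $v=\alpha_2\mu(\alpha_1)^{-1}\mu(u)$.
\end{proof}

\section{Lines}\label{secline}

We fix a generic pair of elements of $G$, and we let $g$ be its commutator.
By Theorem \ref{thsurf}, the element $g$ is generic.
{\em From now on we add $\acl(g)$ to the language}, so that all ranks and types
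are taken over it. We put
$$e=n-3k.$$

\begin{defi}
A {\em flag} is a pair $(x,y)$ having the same type as the fixed pair.
We denote by $q$ the type of the first coordinate of a flag.
\end{defi}

If $(x,y)$ is a flag, then
$$\{x'~|~[x',y]=g\}=C(y)x\qquad\text{and}\qquad\{y'~|~[x,y']=g\}=C(x)y.$$
The first of these cosets is a {\em line} in the sense of \cite{Fre}.

\begin{lem}\label{lemflag}
Let $(x,y)$ be a flag.
\begin{enumerate}
\item We have $\rk(x,y)=n$ and $\rk(x)=\rk(y)=n-k$.
\item If $x'$ is generic in $C(y)x$ over $y$, then $(x',y)$ is a flag.
If $y'$ is generic in $C(x)y$ over $x$, then $(x,y')$ is a flag.
\item If $(x',y)$ is a flag with $x'\neq x$, then $y$ is definable over $(x,x')$.
\item We have $\rk(y/C(y))\leq k/2$ and $\rk(y/C(y^x))\leq k/2$.
\end{enumerate}
\end{lem}

\begin{proof}
As $g$ is generic, $\rk(x,y)=2n-n$.
The set $C(x)y$ is definable over $x$ and has rank $k$, so $\rk(y/x)\leq k$.
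On the other hand $xg=x^y$ is conjugate to $x$, so before naming $g$
the pair $(x,g)$ has rank at most $2n-k$. Thus $\rk(x)\leq n-k$.
Both inequalities must be equalities.
The same argument applies to $y$, since $yg^{-1}=y^x$.
This proves (1).
It also shows that $x$ is generic in $C(y)x$ over $y$, and that $y$ is generic in $C(x)y$ over $x$.
These cosets have Morley degree 1, which gives (2).

For (3), suppose that $[x,y^*]=[x',y^*]=g$.
Both $y$ and $y^*$ centralize $x'x^{-1}\neq 1$, so they lie in one Borel subgroup.
Hence $y^*y^{-1}\in C(y)\cap C(x)=\{1\}$.

For (4), we apply Lemma \ref{lemdir}, before naming $g$,
to the pairs $(y,g^{-1})$ and $(yg^{-1},g)$.
\end{proof}

We let $G\times G$ act on $G$ by $(u,v)z=uzv^{-1}$.
The {\em reflection} in $x$ is the map $z\mapsto xz^{-1}x$.
The reflection in $x_1$ followed by the reflection in $x_2$
is the action of $(x_2x_1^{-1},x_2^{-1}x_1)$.

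\begin{prop}\label{protri}
We have $e\geq 0$. If $e<k$, there are realizations $x_1,x_2,z_1$ of $q$ such that
$\gamma=(x_2x_1^{-1},x_2^{-1}x_1)$ has the following properties:
\begin{enumerate}
\item $\gamma z_1\models q$ and $I(z_1;\gamma)\leq 2e$;
\item $\rk(x_1,x_2)\geq n+k-2e$;
\item $n-2e\leq\rk(\gamma)\leq n$;
\item both coordinates of $\gamma$ have rank at least $n-k/2-2e$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(x_1,y)$ be a flag. We choose $y_1$ generic in $C(x_1)y$,
and then $z$ generic in $C(y)x_1$, each over the previous elements.
Then $(x_1,y_1)$ and $(z,y)$ are flags, and $\rk(z,y,x_1,y_1)=n+2k$.
By Lemma \ref{lemflag} (3), we have $\rk(z,x_1)=\rk(z,x_1,y)=n+k$.
This is at most $2(n-k)$, so $e\geq 0$.

Assume $e<k$, and let $(y',x_2)$ be a copy of $(y,x_1)$ over $(z,y_1)$. Then
$$\rk(z,y,x_1,y_1,y',x_2)\geq 2(n+2k)-2(n-k)=6k>n+2k.$$
If $x_2=x_1$, then $y'=y$ by Lemma \ref{lemflag} (3), which contradicts this inequality.
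So $x_1\neq x_2$. The same lemma shows that $y$, $y'$ and $y_1$
are definable over $(z,x_1,x_2)$, whence
$$\rk(z,x_1,x_2)\geq 6k.$$
Subtracting $\rk(z)=n-k$ gives (2).
Since $x_1$ and $x_2$ lie on the line determined by $y_1$, we have $\rk(x_1,x_2)\leq n+k$.
Therefore $\rk(z/x_1,x_2)\geq 5k-n$, that is, $I(z;x_1,x_2)\leq 2e$.

Let $z_i=x_iz^{-1}x_i$. We have $z=cx_1$ with $c$ generic in $C(y)$ over $(x_1,y)$,
so $z_1=c^{-1}x_1$ is generic in $C(y)x_1$ and realizes $q$.
In the same way $z_2\models q$, and $\gamma z_1=z_2$.
The elements $z$ and $z_1$ have the same rank and are interdefinable over $x_1$.
So $I(z_1;x_1,x_2)\leq 2e$, which gives (1).

We write $\gamma=(u,v)$. Then $u\in C(y_1)\setminus\{1\}$ and $v=(u^{-1})^{x_1}$.
Hence $\gamma$ is definable over $(y_1,u)$, and $\rk(\gamma)\leq n$.
Moreover $\gamma$ determines the coset $C(u)x_1$, so $\rk(x_1,x_2/\gamma)\leq k$.
With (2), this gives (3).

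Finally $C(u)=C(y_1)$ and $C(v)=C(y_1^{x_1})$.
By Lemma \ref{lemflag} (4), the element $y_1$ has rank at most $k/2$ over $u$, and also over $v$.
So $(x_1,x_2)$ has rank at most $3k/2$ over each of them, and (4) follows from (2).
\end{proof}

\section{An approximate plane}\label{secfin}

Toward a contradiction, we assume from now on that
$$0\leq e\leq k/20000.$$

\begin{defi}
A {\em move} is an element $\gamma$ of $G\times G$,
given together with a realization $z$ of $q$ such that $\gamma z\models q$.
Its {\em cost} is $I(z;\gamma)$.
\end{defi}

Two realizations of $q$ that are interdefinable over a tuple $a$
have the same value of $I(\,\cdot\,;a)$. In particular the cost is also $I(\gamma z;\gamma)$.

Moves can be {\em composed}. Given moves $\gamma$ and $\gamma'$, we replace $\gamma'$
by a conjugate under an automorphism of the model,
so that it starts at the end point of $\gamma$
and is independent from $\gamma$ over this point.
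By Fact \ref{info} (3), the cost of $\gamma'\gamma$ is at most the sum of the two costs,
and $I(\gamma;\gamma')$ is at most the cost of $\gamma$.

\begin{lem}\label{lemvert}
A move of the form $(1,w)$ has cost at least $\rk(w)-(n-k)$.
\end{lem}

\begin{proof}
If it starts at $z$, then $\rk(z,w)=\rk(z,zw^{-1})\leq 2(n-k)$, so $\rk(z/w)\leq 2(n-k)-\rk(w)$.
\end{proof}

The next lemma uses conjugation to turn a small amount of freedom in a move
into an almost generic coordinate.

\begin{lem}\label{lemamp}
Let $\gamma=(u,v)$ and $\eta=(u_0,v_0)$ be moves of cost at most $t$.
\begin{enumerate}
\item If $\rk(v)>n-k+2t$ and $\rk(v_0)\geq n-k$, then there is a move
of cost at most $8t$ whose second coordinate has rank at least $n-32t$.
\item If $\rk(v/u)>2t$ and $\rk(v_0)\geq n-d$, then there is a move $(1,w)$
of cost at most $8t$ such that $\rk(w)\geq n-32t-8d$.
\end{enumerate}
\end{lem}

\begin{proof}
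We compose the two moves, so that $\eta z_0=z_1$ and $\gamma z_1=z_2$,
with $\eta$ and $\gamma$ independent over $z_1$.
In case (1), let $\beta$ be a Borel subgroup generic over all these elements,
let $\kappa=(\beta,v\beta)$, and put $d=0$.
In case (2), let $\beta$ be the empty tuple and $\kappa=u$.
In both cases $\kappa$ is definable over $(\beta,\gamma)$, and $\rk(v/\kappa)>2t$.
By Fact \ref{info}, we have
$$I(\beta,\eta,\gamma;z_2)\leq 2t,\qquad I(\beta,\gamma,z_2;\eta)\leq t,\qquad
I(\beta,\gamma;z_2,\eta)\leq 2t.$$

Let $\gamma'=(u',v')$ be a copy of $\gamma$ over $(\kappa,z_2,\eta)$.
The third inequality gives $\rk(v/\kappa,z_2,\eta)>0$, so $h=v'^{-1}v$ is nontrivial.
We have $h\in\beta$ in case (1), and $u'=u$ in case (2).
The first two inequalities and Lemma \ref{lemcopy} (2) give
\begin{equation}\label{eqdouble}
I(\beta,\eta,\gamma,\gamma';z_2)\leq 4t,\qquad I(\beta,\gamma,\gamma',z_2;\eta)\leq 2t.
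\end{equation}
The element $z_3=\eta^{-1}\gamma'^{-1}z_2$ realizes $q$.
So $\theta=\eta^{-1}\gamma'^{-1}\gamma\eta$ is a move from $z_0$ to $z_3$,
of cost at most $4t$ by \eqref{eqdouble}.
Its second coordinate is $a=h^{v_0}$, and in case (2) its first coordinate is 1.

We claim that $\rk(a/h)\geq n-k-d-2t$.
Over $h$, the element $a$ is interdefinable with the coset $C(h)v_0$.
In case (1), this coset is $\beta v_0$. It has rank $n-k$ over $\beta$ by Lemma \ref{lemcoset},
and by \eqref{eqdouble} it loses at most $2t$ over $h$.
In case (2), \eqref{eqdouble} gives $\rk(v_0/h)\geq n-d-2t$, and the coset has rank $k$.
This proves the claim.

Let $a_0$ be the conjugate of $a$ that lies in $B$. It is definable over $h$ and also over $a$.
Hence
$$\rk(a/a_0)\geq n-k-d-2t,\qquad \rk(a/a_0,z_3)\geq n-k-d-6t.$$
Let $\theta'$ be a copy of $\theta$ over $(a_0,z_3)$, with second coordinate $a'$.
Then $\theta^{-1}\theta'$ is a move from $\theta'^{-1}z_3$ to $z_0$.
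Its cost is at most $8t$ by Lemma \ref{lemcopy} (2),
and in case (2) its first coordinate is 1.
Since $\rk(a,a'/a_0)\geq 2(n-k)-2d-8t$, Corollary \ref{corclass} shows that
its second coordinate $a^{-1}a'$ has rank at least $n-8d-32t$.
\end{proof}

\begin{prop}\label{prorank}
Every move of cost at most $16e$ has rank at most $n+32e$.
\end{prop}

\begin{proof}
Proposition \ref{protri} gives a move of cost at most $2e$,
whose second coordinate has rank at least $n-k/2-2e>n-k+4e$.
We apply Lemma \ref{lemamp} (1) to two instances of this move, with $t=2e$.
We obtain a move $\eta$ of cost at most $16e$,
whose second coordinate has rank at least $n-64e$.

Let $(u,v)$ be a move of cost at most $16e$, and suppose that $\rk(v/u)>32e$.
We apply Lemma \ref{lemamp} (2) to it and to $\eta$, with $t=16e$ and $d=64e$.
We obtain a move $(1,w)$ of cost at most $128e$ such that $\rk(w)\geq n-1024e$.
Lemma \ref{lemvert} now gives $k\leq 1152e$, contrary to our assumption.
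So $\rk(v/u)\leq 32e$.
\end{proof}

We can now reach the final contradiction.

\begin{proof}[Proof of the Main Theorem]
Let $x_1$, $x_2$ and $\gamma$ be as in Proposition \ref{protri}.
We compose the move $\gamma$ with another instance $\gamma'$ of the same move.
Then $\gamma'\gamma$ has cost at most $4e$,
so $\rk(\gamma'\gamma)\leq n+32e$ by Proposition \ref{prorank}.
Moreover $\gamma$ and $\gamma'$ have rank at most $n$, and
$$\rk(\gamma,\gamma')\geq 2(n-2e)-2e.$$
Thus \eqref{eqapp} holds with $\delta=32e$.
We have $1600\,\delta\leq 2.56\,k<n$, and both coordinates of $\gamma$
have rank at least $n-k/2-2e>n-k+7\delta$.

Let $A'$, $\mu$ and $a$ be given by Proposition \ref{proaut}.
We may choose $A'$ independent from $(x_1,x_2)$ over $\gamma$,
so that $I(x_1,x_2;A')\leq 7\delta=224e$.
The equality $x_2^{-1}x_1=a\mu(x_2x_1^{-1})$ can be rewritten as
$$x_1\mu(x_1)=x_2\,a\,\mu(x_2).$$
So $x_1$ belongs to the set $W=\{x\in G~|~x\mu(x)=x_2a\mu(x_2)\}$,
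which is definable over $(A',x_2)$. Therefore
$$\rk W\geq\rk(x_1/A',x_2)\geq(n+k-2e)-224e-(n-k)>k.$$

We define an automorphism $\nu$ of $G$ by $\nu(y)=\mu(x_1)\mu(y)\mu(x_1)^{-1}$.
If $x_1y\in W$, then $y\mu(x_1)\mu(y)=\mu(x_1)$, that is, $\nu(y)=y^{-1}$.
So $\nu$ inverts every element of $x_1^{-1}W$.
The fixed points of $\nu^2$ then form a definable subgroup of rank greater than $k$,
and $\nu^2$ is the identity.
Since $W$ is infinite and $G$ has no involution, $\nu$ is not the identity.
This contradicts Fact \ref{bad} (2).
\end{proof}

\begin{rem}\rm
The method needs reflections of small cost.
When $n\geq 4k$, we have $e\geq k$, and already the triangle
of Proposition \ref{protri} is no longer forced by the ranks.
This is the situation of a simple group of Morley rank 4.
We do not know whether the Main Theorem can be improved to $n\geq 4k$,
which is the ratio of $\PSL_3(K)$.
\end{rem}

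\begin{thebibliography}{99}

\bibitem{ABC} T. Alt\i nel, A. Borovik and G. Cherlin,
{\em Simple groups of finite Morley rank}, Amer. Math. Soc., 2008.

\bibitem{BN} A. Borovik and A. Nesin,
{\em Groups of finite Morley rank}, Oxford Logic Guides 26, 1994.

\bibitem{BP} A. Borovik and B. Poizat,
{\em Simple groups of finite Morley rank without nonnilpotent connected subgroups},
preprint deposited at VINITI, 1990.

\bibitem{Che} G. Cherlin, {\em Groups of small Morley rank},
Ann. Math. Logic 17 (1979).

\bibitem{Cor} L. J. Corredor, {\em Bad groups of finite Morley rank},
J. Symbolic Logic 54 (1989).

\bibitem{DW} A. Deloro and J. Wiscons, {\em Simple groups of Morley rank 5 are bad},
J. Symbolic Logic 83 (2018).

\bibitem{Fre} O. Fr\'econ, {\em Bad groups in the sense of Cherlin}, arXiv:1607.02994;
published as {\em Simple groups of Morley rank 3 are algebraic}, J. Amer. Math. Soc. 31 (2018).

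\bibitem{GS} S. Garion and A. Shalev,
{\em Commutator maps, measure preservation, and $T$-systems},
Trans. Amer. Math. Soc. 361 (2009).

\bibitem{Gol} W. Goldman, {\em Invariant functions on Lie groups and Hamiltonian flows
of surface group representations}, Invent. Math. 85 (1986).

\bibitem{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao,
{\em On a conjecture of Marton}, Ann. of Math. 201 (2025).

\bibitem{PoiS} B. Poizat, {\em Stable groups}, Amer. Math. Soc., 2001.

\bibitem{Poi} B. Poizat, {\em Milieu et sym\'etrie, une \'etude de la convexit\'e
dans les groupes sans involutions}, J. Algebra 497 (2018).

\bibitem{PW} B. Poizat and F. O. Wagner,
{\em Comments on a theorem by Olivier Fr\'econ}, arXiv:1609.06229.

\bibitem{Tao08} T. Tao, {\em Product set estimates for non-commutative groups},
Combinatorica 28 (2008).

\bibitem{Tao10} T. Tao, {\em Sumset and inverse sumset theory for Shannon entropy},
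Combin. Probab. Comput. 19 (2010).

\bibitem{Tent} K. Tent, {\em From the Cherlin-Zilber Conjecture via sharply 2-transitive groups
to the Burnside problem}, arXiv:2606.18207.

\bibitem{Wag} F. O. Wagner, {\em Bad groups}, arXiv:1703.01764.

\bibitem{Wis} J. Wiscons, {\em Groups of Morley rank 4}, J. Symbolic Logic 81 (2016).

\bibitem{Zil} B. Zilber, {\em Groups and rings whose theory is categorical},
Fund. Math. 95 (1977).

\end{thebibliography}

\end{document}
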